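\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof of the rate condition criterion for Shil'nikov
homoclinics: with application to the Lorenz-84 model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Capi\'nski and Wasieczko-Zaj\k{a}c showed how rate conditions in an isolating
block lead to the existence of a Shil'nikov homoclinic and to the uniqueness
of its parameter. We give a short, self-contained proof of their criterion.
One contraction yields the fixed point, its invariant manifolds, their slopes
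and their smoothness. One differential inequality bounds their dependence on
the parameter. As an application we prove, with no computer, that the
Lorenz-84 model with $a=1/4$, $b=F=4$ has a Shil'nikov homoclinic for some
$G\in(0,1/4]$. We do not reprove the sharp numerical enclosure of $G$, or
uniqueness within it, which come from interval integration.
\end{abstract}

\section{Introduction}

A Shil'nikov homoclinic is an orbit of a three dimensional flow which tends to
the same saddle-focus in both directions of time. Depending on the
eigenvalues, it generates a single limit cycle or infinitely many periodic
orbits \cite{Sh}. Such an orbit is destroyed by a typical perturbation, so
finding one means finding a parameter value as well.

Capi\'nski and Wasieczko-Zaj\k{a}c \cite{CW} gave a general criterion for
this, which is the main theoretical result of their paper. It has three parts
(we use the numbering of the arXiv version).
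\begin{enumerate}
\item If the local invariant manifolds are $C^1$ graphs, then a sign change of
a splitting function gives a homoclinic, and monotonicity makes its parameter
unique \cite[Theorem 10]{CW}.
\item Rate conditions in an isolating block ensure that the manifolds are
graphs over the whole block, with an explicit slope, and as smooth as the
vector field \cite[Theorems 15, 16]{CW}.
\item Rate conditions in the extended phase space bound the derivatives of
these graphs with respect to the parameter \cite[Theorem 18]{CW}.
\end{enumerate}
We prove all three, as Theorems \ref{th:hom}, \ref{th:manifold} and
\ref{th:param}. Two of the rate inequalities of \cite{CW} turn out to be
unnecessary. (One constant in the second part needs care when the slope
exceeds $1$; see Remark \ref{rem:compare}.)

The first part is the intermediate value theorem, and the work lies in the
other two. In \cite{CW} the second part is deduced from a theorem on normally
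hyperbolic manifolds of flows \cite{CZ2}, which rests on the corresponding
theory for maps \cite{CZ1}. Smoothness is then taken from the classical
unstable manifold theorem. The third part is obtained by expanding the flow
and two matrix functionals for small times, and propagating cones step by
step.

Our proof starts from the following observation. If $x$ is the unstable and
$y$ the stable coordinate, then the hypotheses of the second part make
\[
(x,y)\mapsto(x-\varepsilon f_x,\;y+\varepsilon f_y)
\]
a contraction of the block into itself. Orbits which stay in the block in
backward time are the fixed points of an average of this map, and averaging
preserves both convex sets and Lipschitz constants. So only the contraction
principle and the implicit function theorem are needed. For the third part, the
hypothesis gives $Q'\le-cQ$, with $c>0$, for a quadratic form $Q$. If $Q$ is
bounded in the past, it cannot be positive.

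The ingredients have a long history. Integral equations for invariant
manifolds go back to Lyapunov and Perron \cite{Pe}, and Irwin \cite{Ir}
obtained smoothness from the implicit function theorem in a space of orbits.
These arguments treat small perturbations of a linear system. To reach the
whole block we use the fact that a short Euler step of a strongly dissipative
field contracts, which is due to Zarantonello \cite{Za}. The closest results on
explicit domains, besides \cite{CZ1,CZ2}, are those of Zgliczy\'nski \cite{Zg}
and Yang \cite{Ya}. Both combine a topological existence argument with cones
given by quadratic forms, and \cite{Zg} also treats parameters in this way. Our
$Q$ is a form of that kind. In \cite{Ya} smoothness takes a construction of
the tangent bundle and an induction on the order. Here existence, slope and
smoothness come from the same fixed point. The criterion of \cite{CW} was
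developed further in \cite{CTZ}, and other computer assisted approaches to
Shil'nikov homoclinics are given in \cite{Wi,CKP}.

In \cite{CW} the criterion is combined with an interval integrator to locate
a homoclinic of the Lorenz-84 model in a parameter interval shorter than
$10^{-8}$, and to show uniqueness there. We have neither repeated nor replaced
that computation. We do show that the existence of a homoclinic, in a much
longer interval, can be proved by hand. The shooting argument is of the type
used for other systems by Hastings and Troy \cite{HT}, Tigan and Turaev
\cite{TT} and Leonov \cite{Le}. We know of no earlier proof of this type for
Lorenz-84.

Section \ref{sec:prel} fixes notation and section \ref{sec:model} recalls the
model. The criterion is proved in sections \ref{sec:hom}, \ref{sec:manifold}
and \ref{sec:param}. Section \ref{sec:L84} and the Appendix concern only the
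application.

\section{Preliminaries\label{sec:prel}}

\subsection{Notation and logarithmic norms}

We write $\|\cdot\|$ and $(\cdot|\cdot)$ for the Euclidean norm and scalar
product, and $\overline B_k(R)$ for the closed ball of radius $R$ about
$0\in\mathbb R^k$. A function on a closed set is $C^k$ if it is locally the
restriction of a $C^k$ function. Differential inequalities for moduli are
meant almost everywhere. For a square matrix $A$ let
\[
l(A)=\max_{\|v\|=1}(Av|v),\qquad m_l(A)=\min_{\|v\|=1}(Av|v)=-l(-A).
\]
Expanding $\|v+\varepsilon Av\|^2$ and using $\sqrt{1+r}\le1+r/2$ gives
\begin{equation}
\|I+\varepsilon A\|\le1+\varepsilon\,l(A)+\tfrac12\varepsilon^2\|A\|^2
\qquad\text{for }\varepsilon>0.\label{eq:euler}
\end{equation}

\subsection{Contractions with a parameter}

We use the contraction principle in the following standard form.

\begin{lemma}
\label{lem:banach}Let $S\ne\emptyset$ be a closed convex subset of a Banach
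space $(\mathcal E,|\cdot|)$, let $\Lambda\subset\mathbb R^m$, and let
$\mathcal T$ be a $C^k$ map, $k\ge1$, from a neighbourhood of $S\times\Lambda$
to $\mathcal E$. Suppose that $\mathcal T(S\times\Lambda)\subset S$ and
$|D_z\mathcal T|\le q<1$ on $S\times\Lambda$. Then $\mathcal T(\cdot,\omega)$
has exactly one fixed point $z_\omega\in S$, and $\omega\mapsto z_\omega$ is
$C^k$.
\end{lemma}

\begin{proof}
Banach's theorem gives $z_\omega$. It is continuous in $\omega$, since
$(1-q)|z_\omega-z_{\omega'}|\le|\mathcal T(z_\omega,\omega)-\mathcal
T(z_\omega,\omega')|$. It therefore agrees locally with the $C^k$ solution
given by the implicit function theorem, which applies because
$I-D_z\mathcal T$ is invertible.
\end{proof}

\section{The Lorenz-84 model\label{sec:model}}

Lorenz \cite{Lo} described a westerly current $X$ interacting with a wave
$(Y,Z)$ by
\begin{equation}
\begin{aligned}
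\dot X&=-Y^2-Z^2-aX+aF,\\
\dot Y&=XY-bXZ-Y+G,\\
\dot Z&=bXY+XZ-Z.
\end{aligned}\label{eq:L84}
\end{equation}
We take $a=1/4$ and $b=F=4$. A homoclinic to a saddle-focus was found
numerically near $G=0.08$ in \cite{SNN}. The computation in \cite{CW} places it
in
\begin{equation}
G\in[0.0752761095,\,0.07527611625].\label{eq:G}
\end{equation}

\section{Detecting Shil'nikov homoclinics\label{sec:hom}}

Let $D=\overline B_u(R)\times\overline B_s(R)$, with coordinates $p=(x,y)$,
and let $\Theta=[\theta_l,\theta_r]$. We study
\begin{equation}
p'=f(p,\theta),\qquad f=(f_x,f_y),\qquad\theta\in\Theta,\label{eq:ode}
\end{equation}
where $f$ is $C^k$, $k\ge1$, and we denote the flow by $\Phi_t(p,\theta)$.
Given fixed points $p^*_\theta\in\operatorname{int}D$, let $W^u_\theta$ consist
of the points whose backward orbit stays in $D$ and tends to $p^*_\theta$.
Define $W^s_\theta$ in the same way with forward orbits.

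In this section $u=1$, $s=2$, and we suppose that
\begin{equation}
\begin{aligned}
W^u_\theta&=\{(x,w^u(x,\theta)):x\in\overline B_u(R)\},\\
W^s_\theta&=\{(w^s(y,\theta),y):y\in\overline B_s(R)\}
\end{aligned}\label{eq:graphs}
\end{equation}
for $C^1$ functions $w^u,w^s$. The next section supplies this hypothesis. Put
$p^u_\theta=(R,w^u(R,\theta))$. Suppose that for some $T>0$ the point
$q_\theta=\Phi_T(p^u_\theta,\theta)$ lies in $D$ for every $\theta$, and set
\[
h(\theta)=\pi_xq_\theta-w^s(\pi_yq_\theta,\theta),
\]
where $\pi_x,\pi_y$ are the coordinate projections.

\begin{theorem}
\label{th:hom}If $h(\theta_l)h(\theta_r)<0$, then for some $\psi\in\Theta$ the
orbit of $p^u_\psi$ is homoclinic to $p^*_\psi$ and lies in $D$ for $t\ge T$.
If $h'$ has no zero, only one parameter has this property.
\end{theorem}

\begin{proof}
We argue as in \cite{CW}. The property says that $q_\psi\in W^s_\psi$, that is,
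$h(\psi)=0$. The $C^1$ function $h$ has a zero by the intermediate value
theorem, and at most one by Rolle's theorem if $h'\neq0$.
\end{proof}

\section{Invariant manifolds of hyperbolic fixed points\label{sec:manifold}}

Now $u$ and $s$ are arbitrary, and no fixed point is given. For $L>0$ put
\begin{align*}
\mu&=\max_{D\times\Theta}\left\{l\left(\frac{\partial f_y}{\partial y}\right)
+\frac1L\left\|\frac{\partial f_y}{\partial x}\right\|\right\},\\
\xi&=\min_{D\times\Theta}\left\{m_l\left(\frac{\partial f_x}{\partial x}\right)
-L\left\|\frac{\partial f_x}{\partial y}\right\|\right\}.
\end{align*}

\begin{definition}
The \emph{rate conditions} are the inequalities $\mu<0<\xi$. The set $D$ is an
\emph{isolating block} if, on $D\times\Theta$, we have $(f_x|x)>0$ when
$\|x\|=R$ and $(f_y|y)<0$ when $\|y\|=R$.
\end{definition}

\begin{theorem}
\label{th:manifold}Let $D$ be an isolating block in which the rate conditions
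hold. Then for each $\theta$ there is exactly one fixed point $p^*_\theta$ in
$D$, and it is an interior point. Every forward or backward orbit which stays
in $D$ tends to it. The sets $W^u_\theta$, $W^s_\theta$ have the form
\eqref{eq:graphs}, where $w^u,w^s$ are $C^k$ in all variables, and Lipschitz in
the first variable with constants $L$ and $1/L$ respectively. For
$p_1,p_2\in W^u_\theta$ and $t\ge0$,
\begin{equation}
\|\Phi_{-t}(p_1,\theta)-\Phi_{-t}(p_2,\theta)\|\le2R(1+L)e^{-\xi t}.
\label{eq:decay}
\end{equation}
\end{theorem}

\begin{proof}
\emph{A contraction of $D$.} We use the norm $|(x,y)|=\max(L\|x\|,\|y\|)$ and
the map
\[
g=(g_x,g_y)=(x-\varepsilon f_x,\;y+\varepsilon f_y).
\]
By \eqref{eq:euler}, the derivative of $g$ in $(x,y)$ has operator norm at most
$\max(1-\varepsilon\xi,1+\varepsilon\mu)+O(\varepsilon^2)$, uniformly on
$D\times\Theta$. For small $\varepsilon>0$ this is at most some $q<1$. By
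compactness there is an $r>0$ such that $(f_x|x)\ge r$ when $\|x\|\ge R-r$. At
such points $\|g_x\|^2\le R^2-2\varepsilon r+O(\varepsilon^2)$, and at the
others $\|g_x\|\le R-r+O(\varepsilon)$. The same applies to $g_y$. So we can fix
$\varepsilon$ for which $g$ is a contraction of $D$ into its interior. Its
fixed point $p^*_\theta$ is the only zero of $f(\cdot,\theta)$ in $D$.

\emph{Averaging.} With $K=1/\varepsilon$, equation \eqref{eq:ode} reads
\[
x'=K(x-g_x),\qquad y'=K(g_y-y).
\]
Let $S$ be the set of continuous curves $z:(-\infty,0]\to D$, in the space of
bounded continuous curves with norm $\sup_t|z(t)|$. By variation of constants,
$z\in S$ is a solution with $\pi_xz(0)=x_0$ if and only if
$z=\mathcal T(z,x_0,\theta)$, where
\begin{equation}
\begin{aligned}
\pi_x\mathcal T(z,x_0,\theta)(t)
&=e^{Kt}x_0+\int_t^0Ke^{K(t-\tau)}g_x(z(\tau),\theta)\,d\tau,\\
\pi_y\mathcal T(z,x_0,\theta)(t)
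&=\int_{-\infty}^tKe^{K(\tau-t)}g_y(z(\tau),\theta)\,d\tau.
\end{aligned}\label{eq:T}
\end{equation}
In each line the weights are positive and have total mass one. Hence, for
$x_0\in\overline B_u(R)$, the map $\mathcal T$ sends $S$ to $S$ and
$|D_z\mathcal T|\le q$. It is $C^k$ near
$S\times\overline B_u(R)\times\Theta$, because the derivatives of $g$ up to
order $k$ are uniformly continuous near the compact set $D\times\Theta$.

By Lemma \ref{lem:banach}, exactly one solution $z\in S$ has $\pi_xz(0)=x_0$,
and it is a $C^k$ function of $(x_0,\theta)$. Put $w^u(x_0,\theta)=\pi_yz(0)$.
The graph of $w^u(\cdot,\theta)$ is then the set of all points whose backward
orbit stays in $D$.

\emph{The bounds.} Let $d$ be the distance in $S$ between the solutions which
belong to $(x_1,\theta)$ and $(x_2,\theta)$. By \eqref{eq:T},
$d\le\max(L\|x_1-x_2\|,qd)$. Thus $d\le L\|x_1-x_2\|$, which gives the
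Lipschitz bound for $w^u$. Both solutions stay on the graph, so their
difference satisfies $\|\Delta y\|\le L\|\Delta x\|$ for all $t\le0$.
Integrating $Df_x$ along the segment between them, we get
$(\Delta x'|\Delta x)\ge\xi\|\Delta x\|^2$, and \eqref{eq:decay} follows. Taking
$p_2=p^*_\theta$ shows that the graph is $W^u_\theta$.

Finally, replace $f$ by $-f$ and $L$ by $1/L$, and exchange $x$ with $y$. Then
$(\mu,\xi)$ becomes $(-\xi,-\mu)$, so the hypotheses are unchanged. This proves
the claims about forward orbits and $w^s$.
\end{proof}

\begin{remark}
\label{rem:compare}Our $\mu$ is the $\mu_1$ of \cite{CW}, and the further
condition $\mu_2<\xi$ imposed there is not needed. In the definition of $\xi$,
\cite{CW} has the factor $1/L$ where we have $L$. For $L\le1$, the range used
there, this makes their hypotheses stronger than ours, and their bound
$2R(1+1/L)e^{-\xi t}$ follows from \eqref{eq:decay}. For large $L$ the factor
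$1/L$ cannot be kept. The field
\[
\left(x+\tfrac1{10}\sin100y,\;-\tfrac12y-\tfrac1{10}\sin100x\right)
\]
satisfies the conditions as printed with $R=1$, $L=100$. But its origin is a
source, so the unstable set has interior points and is not a graph.
\end{remark}

\section{Dependence of the manifolds on the parameter\label{sec:param}}

We append the equation $\theta'=0$ and write $f_{x,\theta}=(f_x,0)$. With all
extrema taken over $D\times\Theta$, let
\begin{align*}
\alpha&=\min m_l\left(\frac{\partial f_{x,\theta}}{\partial(x,\theta)}\right),&
\beta&=\max\left\|\frac{\partial f_{x,\theta}}{\partial y}\right\|,\\
\gamma&=\max\left\|\frac{\partial f_y}{\partial(x,\theta)}\right\|,&
\delta&=\max l\left(\frac{\partial f_y}{\partial y}\right).
\end{align*}
For $M>0$ put $\mu(M)=\delta+M\gamma$ and $\xi(M)=\alpha-\beta/M$. Taking the
extrema over interval enclosures of the matrices would only strengthen the
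hypothesis below.

\begin{theorem}
\label{th:param}Suppose that $\mu(M)<\xi(M)$. If the backward orbits of
$(x_1,y_1,\theta_1)$ and $(x_2,y_2,\theta_2)$ stay in $D\times\Theta$, then
\[
\|y_1-y_2\|\le\frac1M\|(x_1-x_2,\theta_1-\theta_2)\|.
\]
In particular, $\|\partial w^u/\partial\theta\|\le1/M$.
\end{theorem}

\begin{proof}
Let $\zeta(t)$ and $v(t)$ be the $(x,\theta)$ and $y$ components of the
difference of the two orbits, and let $Q=M^2\|v\|^2-\|\zeta\|^2$. The
hypothesis says that $M\gamma+\beta/M<\alpha-\delta$. Integrating the Jacobian
along the segment between the orbits gives
\begin{align*}
Q'&\le2\delta M^2\|v\|^2-2\alpha\|\zeta\|^2
+(M\gamma+\beta/M)\,2M\|v\|\|\zeta\|\\
&\le2\delta M^2\|v\|^2-2\alpha\|\zeta\|^2
+(\alpha-\delta)(M^2\|v\|^2+\|\zeta\|^2)=(\alpha+\delta)Q.
\end{align*}
Testing $m_l$ on the $\theta$ direction shows that $\alpha\le0$. Since
$\delta<\alpha$, we have $\alpha+\delta<0$. As $Q$ is bounded in the past,
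$Q(0)\le e^{(\alpha+\delta)t}Q(-t)\to0$ as $t\to\infty$. So $Q(0)\le0$.
\end{proof}

The additional assumption $\mu(M)<0$ of \cite{CW} is automatic, since
$\xi(M)\le\alpha\le0$. The bound for $w^s$ is obtained by reversing time. This
completes the proof of the criterion.

\section{A proof by hand of a Shil'nikov connection in the Lorenz-84
system\label{sec:L84}}

\begin{theorem}
\label{th:L84}Let $a=1/4$ and $b=F=4$. For some $G\in(0,1/4]$, system
\eqref{eq:L84} has an orbit homoclinic to a saddle-focus.
\end{theorem}

We first apply Theorem \ref{th:manifold} in a large block. We then follow one
branch of the one dimensional manifold, and show that it behaves differently
for $G=0$ and $G=1/4$.

Let $0\le G\le1/4$. We reverse time and put $V=-(Y+iZ)$, $\rho=|V|$. The
system becomes
\begin{equation}
X'=\rho^2-1+X/4,\qquad V'=G-\lambda V,\qquad\lambda=X-1+4iX.\label{eq:rev}
\end{equation}
In particular $|\rho'-(1-X)\rho|\le1/4$. The functions
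$H_{c,k}=(X-c)^2+\rho^2-2k\ln\rho$ satisfy
\begin{equation}
\tfrac12H_{c,k}'=(X-c)\left(\tfrac X4-1+k\right)
+(\rho^2-k)\left(1-c+\frac{G\re V}{\rho^2}\right).\label{eq:H}
\end{equation}
For Lorenz's energy $H_{0,0}=X^2+\rho^2$ this shows that solutions exist for
all time. On $H_{0,0}=25$ the right side is at least
$\frac54+\frac34\rho^2-\frac14\rho>0$. So the set
\[
\Omega=\{X^2+\rho^2>25\}
\]
is forward invariant.

Take $x=X-4$, $y=V\in\mathbb R^2$, $R=1/5$ and $L=1/2$. Then $D$ is an
isolating block, because $R^2<R/4$ and $G<2.8R$. Also
\[
\xi=\tfrac14-2RL>0,\qquad\mu=-2.8+\sqrt{17}R/L<0,
\]
so Theorem \ref{th:manifold} applies. At $p^*_G$ we have
$\rho=G/|\lambda|<0.02$. In the variables $(X,V,\overline V)$ the Gershgorin
discs of the Jacobian there have centres $1/4,-\lambda,-\overline\lambda$ and
radii below $0.1$. Hence $p^*_G$ is a saddle-focus. Let $\Gamma_G$ be the orbit
which leaves $D$ at the point $(-R,w^u(-R,G))$, where $X=3.8$.

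\begin{lemma}
\label{lem:descent}After leaving $D$, the orbit $\Gamma_G$ descends to $X=0$
with $X'<0$. On this arc $\rho\le0.275G$ at $X=1$, and
\begin{equation}
0.86-0.12X\le-X'\le1\qquad\text{for }0\le X\le1.\label{eq:speed}
\end{equation}
\end{lemma}

\begin{proof}
The function $U=4XV$ satisfies
\[
U'=4X\big(G-(\nu+i)U\big),\qquad
\nu=\frac3{16}-\frac{(X-1)(4-X)}{16X^2}-\frac{\rho^2}{4X^2}.
\]
In the region $1\le X\le4$, $\rho\le0.09X$ the middle fraction lies in
$[0,\frac9{256}]$. So $\frac3{20}\le\nu\le\frac3{16}$ there, that is,
$|\nu-\frac16|\le\frac\nu9$. With $U_0=G/(\frac16+i)$ we get
\[
|U-U_0|'\le-4X\nu\left(|U-U_0|-\tfrac19|U_0|\right).
\]
The past of $\Gamma_G$ in $D$ lies in this region, since $\{X>4\}$ is forward
invariant, and $U$ is bounded on it. Therefore $|U-U_0|\le\frac19|U_0|\le0.11G$
for as long as the orbit stays in the region. This gives $|U|\le1.1G$, so
$\rho\le0.275G/X<0.07$, and $X'<0$ for $X\le3.8$. Thus the orbit stays in the
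region until it reaches $X=1$.

Next put $r=|V+iG/4|$. Since $|U_0+iG|=|U_0|/6\le0.165G$, we have $r\le0.069G$
at $X=1$. From
\[
(V+iG/4)'=-\lambda(V+iG/4)+(1-X)(1-i/4)G
\]
we get $r'\le(1-X)(r+1.031G)$ for $X\le1$. As long as $X\ge0$ and $-X'\ge0.7$,
the time integral of $1-X$ since the crossing of $X=1$ is at most $(1-X)/1.4$.
By convexity of the exponential,
\[
\rho\le r+\tfrac G4\le G\left(1.1e^{(1-X)/1.4}-0.78\right)\le0.08X+0.37(1-X).
\]
Hence $\rho^2\le0.01X+0.14(1-X)$, which gives \eqref{eq:speed}. In particular
$-X'\ge0.74$, so the estimate continues down to $X=0$.
\end{proof}

From now on $t=0$ is the time of this first crossing of $X=0$. The crossing is
transversal, so $\Gamma_G(0)$ depends continuously on $G$.

\begin{lemma}
\label{lem:return}Along $\Gamma_G$, either $X$ is negative and unbounded for
$t>0$, or $X$ returns to $0$ and then increases until it crosses $3/2$ with
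$X'>0$. In the second case the next visit to $X=3/2$, if there is one, has
$X'<0$.
\end{lemma}

\begin{proof}
Suppose that $X<0$ for all $t>0$. If $\rho\le1/2$ throughout, then $X'\le-3/4$.
Otherwise $\rho'\ge\rho-1/4$ forces $\rho\to\infty$. Neither is compatible with
bounded $X$.

At a first return to $X=0$ we have $\rho\ge1$ and $\rho'>0$. While $\rho>1$, we
have $X'>X/4$, and \eqref{eq:H} gives
$H_{3/4,13/16}'\ge\frac12(X-\frac34)^2$. This function starts at or above
$25/16$, and it is at most $25/16$ when $\rho=1$, $0\le X\le3/2$. So $\rho$
stays above $1$ until $X$ has crossed $3/2$.

The next visit to $X=3/2$ is from above, so $X'\le0$. If $X'=0$, then
$\rho^2=5/8$ and $X''=(\rho^2)'\le-\rho^2+\rho/2<0$, which is impossible for a
visit from above.
\end{proof}

Let $\Sigma=\{X=3/2,\ \rho^2\le5/8\}$ be the closed disc on which $X=3/2$ and
$X'\le0$. It is disjoint from $\Omega$.

\begin{lemma}
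\label{lem:quarter}If $\Gamma_{1/4}$ avoids $\Sigma$ for $t\ge0$, then it never
enters $\Omega$.
\end{lemma}

We postpone this calculation to the Appendix.\medskip

\begin{proof}[Proof of Theorem \ref{th:L84}]
We consider times $t\ge0$. Let $\mathcal A$ be the set of $G\in[0,1/4]$ for
which $\Gamma_G$ avoids $\Sigma$ and enters $\Omega$. Let $\mathcal B$ be the
set for which it meets $\Sigma$. The set $\mathcal A$ is open, since $\Sigma$
is closed and $\Omega$ is open, forward invariant and disjoint from $\Sigma$.
The set $\mathcal B$ is open, since the first meeting is transversal by Lemma
\ref{lem:return}. On $\Gamma_0$ we have $V=0$ and $X\to-\infty$, so
$0\in\mathcal A$. By Lemma \ref{lem:quarter}, $1/4\notin\mathcal A$. The two
sets are disjoint, so by connectedness some $G\in(0,1/4]$ lies in neither.

For this $G$ the orbit is bounded, and by Lemma \ref{lem:return} we have
$X>3/2$ for large $t$. Boundedness and \eqref{eq:rev} give
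\[
X(t)=4-\int_0^\infty e^{-\tau/4}\rho^2(t+\tau)\,d\tau\le4.
\]
We use this formula and $\rho'\le\frac14-(X-1)\rho$ in turn, and obtain
\[
\limsup\rho\le\tfrac12,\quad\liminf X\ge3,\quad
\limsup\rho\le\tfrac18,\quad\liminf X\ge4-\tfrac1{16}.
\]
So $\Gamma_G$ eventually stays in $D$. By Theorem \ref{th:manifold} it tends to
$p^*_G$.
\end{proof}

\begin{remark}
We do not show that this $G$ is unique, or that it lies in \eqref{eq:G}. For
the result on \eqref{eq:G} one has to enclose $h$ and $h'$ by interval
integration, as in \cite[Section 7]{CW}, with Theorems \ref{th:manifold} and
\ref{th:param} supplying the local bounds. A reader who repeats that
computation should note two points. The eigenvalues listed there belong to the
reversed field. Also, in the coordinates printed there
$\|\partial f_y/\partial G\|>1$ and $\delta\approx-3$, so the quoted value
$M=2000$ requires some further normalisation, such as a rescaling of $G$.
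\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:quarter}]
Let $G=1/4$. We show that the forcing makes $\rho$ large during the descent, so
that $X$ turns back early and the orbit has too little energy to escape. Put
\[
\varphi(t)=-4\int_0^tX,\qquad E(t)=\int_0^t(1-X)=t+\frac\varphi4,\qquad
P=\re\left(e^{i\pi/4-E-i\varphi}V\right).
\]
Since $(E+i\varphi)'=-\lambda$, we have
\begin{equation}
P'=Ge^{-E}\cos(\varphi-\pi/4),\qquad\rho\ge e^E|P|.\label{eq:P}
\end{equation}

\emph{Step 1: $P(0)\ge0.15$.} Consider the descent from $X=1$ to $X=0$. By
\eqref{eq:speed} and convexity, $1/|X'|\le1.17(1-X)+1.36X$. Integrating in $X$
gives $-E\le0.62$ and $0\le\varphi\le2.6$ on this arc. So $e^{-E}\le1.86$, and
at $X=1$ we have $P\ge-1.86\cdot0.275G\ge-0.52G$.

The cosine in \eqref{eq:P} is negative only where $\varphi>3\pi/4$. There
$X>0.9$, because $\varphi\le2X^2/0.74$. Since $|dt|=|d\varphi|/(4X)$, this part
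of the arc lowers $P$ by at most
\[
G\cdot\frac{1.86}{3.6}\cdot\frac{(2.6-3\pi/4)^2}2<0.02G.
\]
Now write $\varphi=2v^2$ with $v\ge0$. From $|X'|\le1$ we get $X\le v\le|t|$.
Hence $v$ covers $[0,1]$, $-E\ge v-v^2/2$, and $|dt|=(v/X)|dv|\ge|dv|$. The
part $0\le v\le1$ therefore raises $P$ by at least $G$ times
\begin{multline*}
\int_0^1e^{v-v^2/2}\cos\left(2v^2-\tfrac\pi4\right)dv\\
\ge\int_0^1\left(1+v-\tfrac{v^3}2+\tfrac{v^4}8\right)
\left(0.69+1.57v^2-2v^4\right)dv>1.14.
\end{multline*}
Here we used $e^w\ge1+w+w^2/2$ for $w\ge0$, and $\cos w\ge1-w^2/2$. In total
$P(0)\ge(1.14-0.02-0.52)G=0.15$.

\emph{Step 2: $X$ does not reach $-0.9$ before returning to $0$.} Suppose that
$X(t_*)=-0.9$ and $-0.9<X<0$ on $(0,t_*)$. Then $X'(t_*)\le0$, so
$\rho^2(t_*)\le1.225$. On $[0,t_*]$ the function $\rho$ increases whenever it
exceeds $1/4$, so $\rho^2\le1.225$ on the whole interval. From $X'\ge-1+X/4$ we
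get
\[
|X|\le4(e^{t/4}-1)\le1.14t,\qquad\varphi\le2.28t^2
\qquad\text{for }0\le t\le\min(1,t_*).
\]
In particular $t_*>2/3$. On $[0,2/3]$ we have $0\le\varphi\le1.02$, and hence
$e^{-\varphi/4}\cos(\varphi-\pi/4)\ge1/\sqrt2$; by log-concavity it suffices to
check the two endpoints. So $P\ge0.15$ on $[0,2/3]$, and
\[
P(2/3)\ge0.15+\frac{1-e^{-2/3}}{4\sqrt2}>n:=0.236.
\]
The function $P$ keeps increasing until $\varphi=3\pi/4$. That would require
$t>1$, and so $\rho\ge ne^{1+3\pi/16}>1.15$, which is excluded. Thus $P\ge n$
on $[2/3,t_*]$.

Consider $J=(1-X)^2-\frac52E+n^2e^{2E}$. By \eqref{eq:rev},
\[
J'=-\tfrac12(1-X^2)+2E'\left(n^2e^{2E}-\rho^2\right).
\]
On $[2/3,t_*]$ this is negative, by \eqref{eq:P}. On $[0,2/3]$ we use
$\rho\ge0.15e^E$, $|X|\le1.14t$ and $E\le0.92$. This gives
\[
J(t_*)\le J(2/3)\le1+n^2-0.269+(n^2-0.15^2)(e^{1.84}-1)<0.963.
\]
On the other hand, minimising $J$ over $E$ gives
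\[
J(t_*)\ge1.9^2+\frac54-\frac54\ln\frac5{4n^2}>0.97,
\]
a contradiction.

By Lemma \ref{lem:return}, the orbit therefore turns back and crosses $X=1$ at
a time $t_1>0$, with $-0.9<X\le1$ on $[0,t_1]$. Since it avoids $\Sigma$, we
have $X\ge1$ for all $t\ge t_1$.

\emph{Step 3: $\rho(t_1)<2.76$.} Let $\rho_0=\sqrt5/2$. For $-0.9\le X\le1$ and
$\rho\ge\rho_0$, formula \eqref{eq:H} gives
\[
\tfrac12H_{9/8,5/4}'\le\tfrac14\left(X-\tfrac98\right)(X+1)
+\frac{(\rho^2-\rho_0^2)(2-\rho)}{8\rho}<0.
\]
Indeed, the first term is below $-0.05$. The second, when positive, is at most
$\frac14(\rho-\rho_0)(2-\rho)\le\frac1{16}(2-\rho_0)^2<0.05$.

Suppose that $\rho(t_1)\ge2.76$. Then $H_{9/8,5/4}>5.079$ at $t_1$. Since
$\rho(0)<1$, there is a last time in $(0,t_1)$ with $\rho=\rho_0$. At that time
$H_{9/8,5/4}\le2.025^2+\frac54-\frac54\ln\frac54<5.072$, and the function
decreases from then until $t_1$. This is a contradiction.

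\emph{Step 4: trapping.} By Step 3, $H_{9/8,0}<7.64$ at $t_1$. Put
$\eta=X-9/8\ge-1/8$. By \eqref{eq:H},
\[
4H_{9/8,0}'\le(2\rho-\rho^2)+(2\eta^2-5.75\eta).
\]
On the level set $\eta^2+\rho^2=7.64$ the right side is negative:
\begin{itemize}
\item if $\eta\le0.2$, the two brackets are at most $-2$ and $0.75$;
\item if $0.2\le\eta\le2.6$, they are at most $1$ and $-1.07$;
\item if $2.6\le\eta\le\sqrt{7.64}$, then $2\rho-\rho^2\le\rho^2+\frac12$, so
their sum is at most $8.14+\eta^2-5.75\eta\le-0.05$.
\end{itemize}
Hence $H_{9/8,0}<7.64$, and so $X^2+\rho^2<25$, for all $t\ge t_1$. As $\Omega$
is forward invariant, the orbit never enters it.
\end{proof}

\end{document}
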